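\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\Qinf}{\Q_{\infty}}
\newcommand{\Kinf}{K_{\infty}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Mbar}{\bar{M}_{\chi}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Isogenies and cyclotomic $\Zp$-extensions}
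\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $p$ be a prime, and let $\Kinf$ be the cyclotomic $\Zp$-extension of $K$. An elliptic curve over $\Kinf$ with a rational isogeny of prime degree $N$ is defined over some finite layer of $\Kinf$. The known generalizations of Mazur's isogeny theorem restrict $N$ in terms of that layer. In this paper we obtain restrictions which hold in all layers at once.

We say that a statement holds for \emph{almost all} primes $N$ if it holds outside a set of primes of density zero. This set may depend on $K$ and $p$, but never on an elliptic curve.

\begin{mainthm} \label{mt1}
Assume that $K$ has no CM subfield. For almost all primes $N$, every elliptic curve $E/\Kinf$ with a $\Kinf$-rational isogeny of degree $N$ satisfies the following:
\begin{enumerate}
\item $N \equiv 3 \pmod 4$;
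\item $E$ has additive reduction at every prime above $N$;
\item $E$ has potentially supersingular reduction at every prime above $p$;
\item if $\Kinf$ has a prime of odd residue degree above $p$, then $N$ splits in $\Q(\sqrt{-p})$.
\end{enumerate}
\end{mainthm}

The hypothesis holds whenever $K$ has a real place; $K$ need not be abelian or Galois. By (2), for almost all $N$ the module $E[N]$ is irreducible for \emph{every} semistable elliptic curve over $\Kinf$. By (1), $X_0(N)(\Kinf)$ consists of the two cusps for a set of primes $N$ of density $1/2$. By (4), the same is true of $X_0(N)(\Qinf)$ for a set of density $3/4$. Over $\Qinf$ we can also treat the other maximal subgroups of $\GL_2(\F_N)$.

\begin{mainthm} \label{mt2}
For almost all primes $N$, the representation $G_{\Qinf} \to \Aut(E[N])$ is surjective for every semistable elliptic curve $E/\Qinf$.
\end{mainthm}

These results fall short of a full analogue of Mazur's theorem in two ways. We do not show that the exceptional set of primes is finite, and we do not exclude isogenies satisfying (1)--(4). Both points are discussed in Section~\ref{sec:limits}.

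Over $\Q$, the isogenies of prime degree were classified by Mazur \cite{Mazur}, and surjectivity for semistable curves is due to Serre \cite{Serre} and Mazur. Over a fixed number field, Momose \cite{Momose} sorted the isogenies of large prime degree into three types. His theorem has been extended and made explicit by David \cite{David}, Larson--Vaintrob \cite{LV} and Banwait--Derickx \cite{BD}; for semistable curves see also Kraus \cite{Kraus}. The bounds in these papers grow with the field. Over $\Qinf$, the theorems of Kato \cite{Kato}, Rohrlich \cite{Rohrlich} and Faltings show that $X_0(N)(\Qinf)$ is finite once the genus is at least two, but they do not determine this set. Siksek--Visser \cite{SV} bound the degrees of the isogenies of a non-CM curve over $\Qinf$ in terms of the curve. We know of no earlier theorem which restricts the isogenies of all elliptic curves over $\Kinf$, even for $K=\Q$.

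The usual arguments need auxiliary primes of bounded norm. In $\Kinf$ only the primes above $p$ have finite residue field, and they are infinitely ramified. They suffice to carry out a version of Momose's classification. The main task is then to rule out points of $X_0(N)$ which reduce to the cusp $\infty$ at all of them. We do this by the method of Mazur, Kamienny \cite{Kamienny} and Merel \cite{Merel}. Since no quotient of $J_0(N)$ of rank zero over $\Qinf$ is available to us, we work with one character $\chi$ of $\Gal(\Qinf/\Q)$ at a time. A point which is new in the layer cut out by $\chi$ forces a short Hecke relation, modulo a prime above $p$, on the forms $f$ with $L(f,\chi,1) \neq 0$.

If the conductor of $\chi$ exceeds $N^{4/3}$, we show that almost all newforms on $\Gamma_0(N)$ have $L(f,\chi,1) \neq 0$, and this leaves no room for such a relation. For smaller conductors we use that $\chi$ is congruent to the trivial character. This device is used by Sinnott \cite{Sinnott} and Pollack--Weston \cite{PW} to prove Kida's formula. Here it replaces a twisted winding element by a Hecke translate of $\{0,\infty\}$. The translate is too long for us to control on $X_0(N)$, but we can control it on $X_1(N)$. An estimate for the class numbers of the layers allows us to lift our point to $X_1(N)$ for almost all $N$.

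\section{Modular curves}

\subsection{Preliminaries} \label{sec:prelim}

We regard $\Qbar$ as a subfield of $\C$ and fix a place of $\Qbar$ above $p$. Let $\Q_n \subset \Qinf$ be the subfield of degree $p^n$, and set $\Gamma_n = \Gal(\Q_n/\Q)$ and $K_n = K\Q_n$. Let $\Delta$ be the group of roots of unity in $\Zp$ and let $w$ be its order. Throughout, $N \neq p$ is a large prime. Implied constants may depend on $p$, and in Section~\ref{sec:isog} also on $K$. We write $e(x) = e^{2\pi i x}$.

The letter $\chi$ denotes a character of $\Gamma_n$ of order $p^n$. For $n \geq 1$ it is a primitive Dirichlet character, trivial on $\Delta$, of conductor $Q = p^{n+1}$ (or $Q=2^{n+2}$ if $p=2$). Let $\zeta$ be a root of unity of order $p^n$, set $\O = \Z_{(p)}[\zeta]$, and let $\varpi$ be a uniformizer of $\O$. Then $\O/\varpi = \F_p$ and $\chi \equiv 1 \pmod{\varpi}$.

Let $X$ be $X_0(N)$ or $X_1(N)$ over $\Z[1/N]$, and let $J$ be its Jacobian. For $X_1(N)$ we use the model which classifies embeddings $\mu_N \hookrightarrow E$. In both cases the cusp $\infty$ is then a section with formal parameter $q$. The diamond operators $\dia{j}$ are indexed by $j \in (\Z/N)^\times/\pm 1$; on $X_0(N)$ only $j=1$ is allowed. Set $S(R) = H^0(X_R,\Omega^1)$. For $\Z[1/N] \subset R \subset \C$ this is the module of weight two cusp forms $g = \sum a_m(g)q^m$ with coefficients in $R$, where $g$ corresponds to $g\,dq/q$; see \cite[Section 12.3]{DI}.

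Let $\T$ be the Hecke algebra, acting on $J$ and on homology by Albanese functoriality. As $N$ is prime, the newforms are a basis of $S(\C)$. Thus $\T \otimes \C$ is a product of copies of $\C$ indexed by the newforms, and it is dual to $S(\C)$ under $(t,g) \mapsto a_1(tg)$. For a newform $f$ and $\alpha \in \Q$, set
$$\Lambda_f(\alpha) = 2\pi \int_0^\infty f(\alpha+iy)\,dy.$$
For $n \geq 1$ we have Birch's formula
\begin{equation} \label{eq:birch}
\tau(\bar\chi) L(f,\chi,1) = \sum_{a \bmod Q} \bar\chi(a)\Lambda_f(a/Q),
\end{equation}
where $\tau(\bar\chi)$ is the Gauss sum. We will use the following two theorems.
\begin{itemize}
\item (Shimura \cite{Shimura}) If $L(f,\chi,1)=0$ and $\sigma \in \Aut(\C)$, then $L(f^\sigma,\chi^\sigma,1)=0$.
\item (Kato \cite[Theorem 14.2]{Kato}, applied to the newform $f \otimes \chi$) If $L(f,\chi,1) \neq 0$, then the subspace of $J(\Q_n) \otimes \C$ on which $\T$ acts through $f$ and $\Gamma_n$ acts through $\chi$ is zero.
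\end{itemize}
(Other conventions replace one $\chi$ by $\bar\chi$ in the second statement. This would not affect our arguments.)

Let $\kappa(N,n)$ be the number of newforms in $S(\C)$ with $L(f,\chi,1)=0$. By Shimura's theorem it does not depend on the choice of $\chi$, and the idempotent $\varepsilon_\chi$ which projects onto these newforms lies in $\T \otimes \Q(\zeta)$. Set
$$M_\chi = \{ g \in S(\O) : \varepsilon_\chi g = 0 \}.$$
This is a saturated submodule of $S(\O)$. Its reduction $\Mbar$ modulo $\varpi$ is therefore a Hecke stable subspace of $S(\F_p)$ of codimension $\kappa(N,n)$.

By an \emph{expression} we mean a finite formal sum $\sum c_{r,j} T_r \dia{j}$ with $c_{r,j} \in \F_p$ and $r$ prime to $N$. Its \emph{terms} are the pairs $(r,j)$ with $c_{r,j} \neq 0$, and its \emph{indices} are the corresponding $r$. An expression acts on $S(\F_p)$ and on homology with coefficients in $\F_p$. Note that $T_pT_r \equiv T_{pr} \pmod p$.

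\subsection{A Hecke relation}

Let $D$ be an effective divisor on $X$ defined over $\Qinf$. Its \emph{level} is the least $n$ such that $D$ is defined over $\Q_n$. We call $D$ \emph{cuspidal at $p$} if each of its geometric points reduces, at our fixed place, to one of the cusps $\dia{j}\infty$. The next result is a twisted form of Kamienny's criterion.

\begin{proposition} \label{prop:rel}
Let $D$ have level $n$ and degree $d < N/2$. Assume that $D$ is cuspidal at $p$ and is not a sum of cusps. Then $\Mbar$ is killed by a non-zero expression $v$ which has at most $2d$ terms and whose indices are at most $2d$.
\end{proposition}

\begin{proof}
Let $L$ be the completion of $\Q_n$ at $p$ and let $\m$ be its maximal ideal. Then $L/\Q_p$ is totally ramified with Galois group $\Gamma_n$. Write $D = \sum D_j$, where $D_j$ has degree $d_j$ and its points reduce to $\dia{j}\infty$. Set $D^0 = \sum d_j \cdot \dia{j}\infty$. Let $q_j$ be the parameter at $\dia{j}\infty$ obtained from $q$, and set
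$$P_j(Y) = \prod_{x \in D_j} \bigl(1 - q_j(x)Y\bigr) \in 1 + Y\m[Y].$$

The logarithm of $J$ gives a pairing $(\cdot,\cdot) : J(L) \times S(\Q) \to L$ for which $\T$ is self-adjoint. Within a residue disc it is computed by termwise integration \cite{Coleman}. Hence for $\sigma \in \Gamma_n$,
$$\bigl([\sigma D - D^0],g\bigr) = -\sum_j \sum_{m \geq 1} a_m(\dia{j}g) \cdot \bigl(\text{coefficient of $Y^m$ in $\log \sigma P_j$}\bigr).$$
Extend the pairing $\Q(\zeta)$-bilinearly, with values in $L \otimes_\Q \Q(\zeta)$, and consider
$$y = \sum_{\sigma \in \Gamma_n} [\sigma D - D^0] \otimes \chi(\sigma)^{-1} \in J(\Q_n) \otimes \Q(\zeta).$$
The group $\Gamma_n$ acts on $y$ through $\chi$, so $y = \varepsilon_\chi y$ by Kato's theorem. Thus $(y,g)=0$ for $g \in M_\chi$. In other words, if we write
$$\sum_{\sigma \in \Gamma_n} \log \sigma P_j \otimes \chi(\sigma)^{-1} = \sum_{m \geq 1} b_{m,j}Y^m,$$
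then
\begin{equation} \label{eq:rel}
\sum_j \sum_{m \geq 1} b_{m,j} \cdot \bigl(1 \otimes a_m(\dia{j}g)\bigr) = 0 \qquad \text{for all } g \in M_\chi.
\end{equation}

We claim that there is a $k \geq 1$ such that all $b_{m,j}$ lie in $\m^k \otimes \Z[\zeta]$, and such that their classes modulo $\m^{k+1} \otimes \Z[\zeta]$ vanish for $m > 2d_j$ but do not all vanish.

Suppose first that $n \geq 1$. Set $\Gamma' = \Gal(\Q_n/\Q_{n-1})$, and let $\Sigma$ be a set of representatives for $\Gamma_n/\Gamma'$. The elements $\chi(\sigma\sigma')^{-1}$ with $\sigma \in \Sigma$ and $1 \neq \sigma' \in \Gamma'$ are a basis of $\Z[\zeta]$. In this basis the coordinates of $\sum_m b_{m,j}Y^m$ are the series $\log(\sigma\sigma' P_j/\sigma P_j)$. Let $k$ be the largest integer such that all of the polynomials $\sigma\sigma' P_j - \sigma P_j$ vanish modulo $\m^k$. It is finite because $D$ has level $n$.

Every integer $a$ of $L$ satisfies $\ord_p(\sigma' a - a) > 1/(p-1)$. Indeed, for odd $p$ the weak inequality holds throughout $\Zp[\mu_Q]$, and $1/(p-1)$ is not the valuation of an element of $L$. For $p=2$, the field $L$ has a uniformizer which is negated by $\sigma'$. It follows that $\log(1+z) \equiv z \pmod{\m^{k+1}}$ for $z \in \m^k[[Y]]$. Since $\sigma P_j \equiv 1 \pmod{\m}$, we obtain
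$$\log(\sigma\sigma' P_j/\sigma P_j) \equiv \sigma\sigma' P_j - \sigma P_j \pmod{\m^{k+1}}.$$
The right side has degree at most $d_j$, which proves the claim for $n \geq 1$.

If $n=0$, write $P_j = 1 + p^kF_j$ with the $F_j$ integral and not all divisible by $p$. This is possible since $D \neq D^0$. Then $\log P_j \equiv p^kF_j \pmod{p^{k+1}}$ unless $p^k=2$. In that case $\log P_j \equiv 2(F_j+F_j^2) \pmod 4$. As $F_j(0)=0$, the claim holds in both cases.

Now reduce (\ref{eq:rel}) modulo $\m^{k+1}$. We get a non-trivial relation with coefficients $\bar b_{m,j}$ in $\Z[\zeta]/p$. The minimal non-zero ideal of this ring is isomorphic to $\O/\varpi = \F_p$. After multiplying by a power of $\varpi$, we may assume that the $\bar b_{m,j}$ lie in this ideal and are still not all zero. This yields $c_{m,j} \in \F_p$, not all zero, such that $v = \sum c_{m,j}T_m\dia{j}$ satisfies $a_1(vg)=0$ for all $g \in \Mbar$. Replacing $g$ by $T_m g$ shows that every coefficient of $vg$ vanishes.
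\end{proof}

\section{Divisors which are cuspidal at $p$}

\subsection{Low layers}

In this section $X = X_1(N)$. For $r$ prime to $N$ we have
\begin{equation} \label{eq:hecke}
T_r\dia{j}\{0,\infty\} = \sum_{as=r} \, \sum_{b \bmod s} \dia{ja}\{b/s,\infty\}
\end{equation}
in the homology of $X$ relative to the cusps. As in \cite{Merel,Parent}, we prove that a sum of such paths is non-zero by finding a loop which crosses it once. The equation $mk+m'k'=r$ which counts the crossings also appears in \cite{BG}.

\begin{lemma} \label{lemma:indep}
Let $N$ be sufficiently large and let $\rho$ be a power of $p$. Let $t$ be a non-zero expression with at most $N^{1/20}$ terms. Assume that each index $r$ of $t$ is a multiple of $\rho$ with $r/\rho \leq N^{1/20}$ and $r \leq N^{3/2}$. Then $t\{0,\infty\} \neq 0$ in $H_1(X,\mathrm{cusps};\F_p)$.
\end{lemma}

\begin{proof}
Let $r_0$ be the largest index of $t$. Multiplying $t$ by a power of $T_p$ and by a diamond operator, we may assume that $N^{3/2}/p < r_0 \leq N^{3/2}$ and that $(r_0,1)$ is a term. Let $Z$ be the chain representing $t\{0,\infty\}$ given by (\ref{eq:hecke}). If the class of $Z$ vanishes, then $Z$ is a cycle which is zero in $H_1(X;\F_p)$. It therefore suffices to find a loop which avoids the endpoints of the paths in $Z$ and crosses these paths exactly once, transversally.

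\smallskip
\emph{Crossings.} For $x \in \F_N^\times$, let $\xi(x) = \xi(-x)$ be the cusp given by the reduced fractions with denominator $\pm x$ modulo $N$. An \emph{edge} is the image in $X$ of a geodesic $\gamma\{0,\infty\}$ with $\gamma \in \SL_2(\Z)$. Edges are classified by the bottom row $(x,x')$ of $\gamma$ modulo $N$, up to sign and up to $(x,x') \mapsto (x',-x)$. In particular, any two cusps $\xi(x)$, $\xi(x')$ are joined by an edge.

The vertical line above $b/s$ crosses the geodesic between Farey neighbors $u/l < u'/l'$ if and only if $(b,s) = m(u,l) + m'(u',l')$ with integers $m,m' \geq 1$. Set $k = al$ and $k'=al'$. We see that the crossings of the paths of $Z$ with edges correspond bijectively to the tuples $(r,j;m,k,m',k')$ in which $(r,j)$ is a term of $t$ and
$$mk+m'k' = r, \qquad m,k,m',k' \geq 1.$$
The edge crossed is $(jk',jk)$. By the divisor bound there are at most $N^{31/20+o(1)}$ crossings. For given $r$, $j$ and $k$ there are at most $N^{3/2+o(1)}/k$.

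\smallskip
\emph{Choice of a crossing.} Set $H = N^{4/5}$. Call $(k_0,k_0')$ a \emph{candidate} if $k_0$ and $k_0'$ are coprime integers in $(H,2H]$ and $r_0 = m_0k_0 + m_0'k_0'$ with $m_0$ and $m_0'$ positive and coprime. Since $r_0/H < H$, a candidate determines $m_0$ and $m_0'$.

There are at least $N^{3/2-o(1)}$ candidates. To see this, set $M = r_0/(3H)$ and take distinct primes $m_0,m_0' \in [M,1.01M]$ which do not divide $r_0$. Any $k_0 \in (1.2H,1.4H)$ which is prime to $r_0$ and satisfies $m_0k_0 \equiv r_0 \pmod{m_0'}$ gives a candidate. By inclusion--exclusion there are $N^{1/10-o(1)}$ such $k_0$, and there are $N^{7/5-o(1)}$ choices of the two primes.

For each $j$ occurring in $t$, choose a lift to $\F_N^\times$. Let $B_j$ be the set of points of the lattice $\{(x,k) \in \Z^2 : x \equiv jk \bmod N\}$ with $|x| \leq 2H$ and $|k| \leq N^{9/10}$. If $B_j$ is not contained in a line, then $\#B_j \ll HN^{9/10}/N = N^{7/10}$. Call an integer $x \in (H,2H]$ \emph{bad} if one of the following holds:
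\begin{itemize}
\item $\xi(x)$ is an endpoint of a path of $Z$;
\item more than $N/10$ crossings lie on edges ending at $\xi(x)$;
\item $x$ is the first coordinate of a point of some $B_j$ not contained in a line.
\end{itemize}
These conditions account for at most $N^{1/20+o(1)}$, $N^{11/20+o(1)}$ and $O(N^{3/4})$ integers respectively. Hence at most $N^{3/4} \cdot N^{3/2+o(1)}/H = N^{29/20+o(1)}$ candidates have a bad entry.

Say that a crossing \emph{matches} a candidate if $jk \equiv \pm k_0$ and $jk' \equiv \pm k_0'$ modulo $N$. A crossing matches at most one candidate. If it matches one, then for given $j$ the integer $k$ lies in one of $O(H)$ classes modulo $N$. The number of such crossings with $k > N^{9/10}$ is thus at most
$$N^{31/20+o(1)} \cdot H\left(N^{-9/10} + \frac{\log N}{N}\right) = N^{29/20+o(1)},$$
and similarly for $k'$. We may therefore fix a candidate $(k_0,k_0')$ with no bad entry, all of whose matching crossings have $k,k' \leq N^{9/10}$.

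Consider a crossing which matches this candidate. For suitable signs, $(k_0,\pm k)$ and $(k_0',\pm k')$ lie in $B_j$. Since $k_0$ is not bad, they are proportional. Thus $(k,k') = u(k_0,k_0')$ for an integer $u \geq 1$. The integer vector
$$\frac{r}{\rho}(m_0,m_0') - \frac{r_0}{\rho}(um,um')$$
is orthogonal to $(k_0,k_0')$, and its entries have absolute value at most $N^{1/20}r_0/H < H$. It is therefore zero. Since $m_0$ and $m_0'$ are coprime and $r \leq r_0$, this forces $r=r_0$ and $u=1$, and then $j = \pm 1$. So $(r_0,1;m_0,k_0,m_0',k_0')$ is the only matching crossing.

\smallskip
\emph{The loop.} The only crossings on edges joining $\xi(k_0)$ and $\xi(k_0')$ are this one and its mirror image $(r_0,1;m_0',k_0',m_0,k_0)$. They lie on the distinct edges $(k_0',k_0)$ and $(k_0,k_0')$. As neither $k_0$ nor $k_0'$ is bad, among the $(N-1)/2$ cusps $\xi(x)$ there is a third one which is not an endpoint of a path of $Z$ and is not joined to $\xi(k_0)$ or $\xi(k_0')$ by any crossed edge. The edge $(k_0',k_0)$, together with two edges through this cusp, is the required loop.
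\end{proof}

\begin{theorem} \label{thm:low}
Let $N$ be sufficiently large. Let $D$ be an effective divisor on $X_1(N)$ of degree $d \leq N^{1/30}$ and level $n$, with $p^n \leq N^{7/5}$. If $D$ is cuspidal at $p$, then $D$ is a sum of cusps.
\end{theorem}

\begin{proof}
Suppose not, and let $v$ be given by Proposition~\ref{prop:rel}. Set
$$\theta = \begin{cases}
\sum_{a \bmod Q} \bar\chi(a)\{a/Q,\infty\} & n \geq 1; \\
(T_p - 1 - p\dia{p})(T_p - p - \dia{p})\{0,\infty\} & n = 0.
\end{cases}$$
In both cases $\theta$ has no boundary, so it lies in $H_1(X,\Z[\zeta])$. For $n \geq 1$ this is because the cusps $a/Q$ with $p \nmid a$ all equal $\xi(Q)$. For $n=0$ it is because the two factors kill the cusps $0$ and $\infty$ respectively.

The class $\theta$ is fixed by $z \mapsto -\bar z$, and its period against a newform $f$ is a multiple of $L(f,\chi,1)$. Hence $\varepsilon_\chi\theta = 0$. It follows that for $h \in H^1(X,\Z)$, the linear form $t \mapsto h(t\theta)$ on $\T$ equals $t \mapsto a_1(tg)$ for some $g \in M_\chi$. Since $v$ kills $\Mbar$, we conclude that $v\theta \equiv 0 \pmod{\varpi}$.

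By (\ref{eq:hecke}), for $s \geq 1$ we have
$$\sum_{b \bmod p^s} \{b/p^s,\infty\} = \bigl(T_{p^s} - \dia{p}T_{p^{s-1}}\bigr)\{0,\infty\}.$$
As $\chi \equiv 1 \pmod \varpi$, we obtain
$$\theta \equiv T_\rho(T_p-1)(T_p-\dia{p})\{0,\infty\} \pmod{\varpi},$$
where $\rho = Q/p^2$ if $n \geq 1$ and $\rho = 1$ if $n=0$. Thus $\{0,\infty\}$ is killed by the expression $t = vT_\rho(T_p-1)(T_p-\dia{p})$. This expression is non-zero, as one sees from its largest index. It has at most $8d$ terms, and its indices are of the form $\rho i$ with $i \leq 2p^2d$. Since $1/30+7/5 < 3/2$, this contradicts Lemma~\ref{lemma:indep}.
\end{proof}

\subsection{Non-vanishing}

We now take $X = X_0(N)$. The proof of the next result uses Galois averaging, as in \cite{Rohrlich}. The difficulty is that the Hecke field of $f$ might contain a large part of $\Q(\zeta)$. Non-vanishing when $Q$ exceeds a large power of $N$ is known (see \cite{PT} for much sharper criteria), but we include the short argument.

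\begin{proposition} \label{prop:nonvan}
For $X=X_0(N)$ we have $\kappa(N,n) = o(N)$ as $N \to \infty$, uniformly for all $n$ with $Q > N^{4/3}$.
\end{proposition}

Set $\dia{g,g} = \int_{\Gamma_0(N)\backslash\mathfrak{H}} |g|^2\,dx\,dy$. Given a modulus $P$ and a class $\eta$ modulo $P$, set
$$g_\eta(z) = \sum_{m \equiv \eta \bmod P} a_m(g)e(mz) = \frac1P \sum_{0 \leq j < P} e(-\eta j/P)\,g(z+j/P).$$
We first bound these series on average by the usual Bergman kernel argument.

\begin{lemma} \label{lemma:bergman}
Fix $C>0$. Assume that $Q \leq N^C$, that $P \asymp N^{1/4}$, and that $1/(Q\sqrt N) \leq y \leq 1/P$. Then
$$\frac1Q \sum_{a \bmod Q} \max_\eta \sum_f \frac{y^2|f_\eta(a/Q+iy)|^2}{\dia{f,f}} \leq N^{-1/4+o(1)},$$
where $f$ runs over the newforms.
\end{lemma}

\begin{proof}
For $z = x+iy$, let $\nu_R(z)$ be the number of triples $(j,j',\gamma)$ with $0 \leq j,j' < P$ and $\gamma \in \Gamma_0(N)/\pm1$ such that $\gamma(z+j/P)$ is within hyperbolic distance $R$ of $z+j'/P$.

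Let $g$ be a cusp form. Apply the mean value property on the Euclidean discs $U_j$ of radius $y/10$ around the points $z+j/P$. This gives
$$y|g_\eta(z)| \ll \frac1P \int_{\Gamma_0(N)\backslash\mathfrak{H}} \operatorname{Im}(z')\,|g(z')| \cdot \#\{(j,\gamma) : \gamma z' \in U_j\}\,d\mu(z'),$$
with $\mu$ the hyperbolic measure. By Cauchy--Schwarz, $y^2|g_\eta(z)|^2 \ll P^{-2}\nu_1(z)\dia{g,g}$. Since the newforms are an orthogonal basis, it follows that
\begin{equation} \label{eq:berg}
\sum_f \frac{y^2|f_\eta(z)|^2}{\dia{f,f}} \ll \frac{\nu_1(z)}{P^2}.
\end{equation}

As $y \leq 1/P$, the translations contribute $O(P)$ to $\nu_1(z)$. Let $\nu_R^*$ count the remaining triples. It has period $1$ in $x$, and $\nu_1^*(z) \leq \nu_3^*(z+x')$ for $0 \leq x' \leq y$. Hence
\begin{equation} \label{eq:sample}
\frac1Q\sum_{a \bmod Q} \nu_1^*(a/Q+iy) \ll \Bigl(1+\frac{1}{Qy}\Bigr) \int_0^1 \nu_3^*(x+iy)\,dx.
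\end{equation}

Suppose that $\gamma = \left(\begin{smallmatrix} u & * \\ c & u' \end{smallmatrix}\right)$, with $c>0$, contributes to $\nu_3^*(x+iy)$ for some $x \in [0,1]$. Comparing imaginary parts gives $|c(z+j/P)+u'| \asymp 1$. Thus $c \ll 1/y$ and
$$x + j/P = -u'/c + O(1/c), \qquad x+j'/P = u/c + O(1/c).$$
In particular $u,u' \ll c$, the variable $x$ is confined to an interval of length $O(1/c)$, and the integer $s = P(u+u') - c(j'-j)$ is $O(P)$. Since $uu' \equiv 1 \pmod c$, we have
$$(2Pu'-s)^2 \equiv s^2-4P^2 \pmod c.$$

Let $c_0^2$ be the largest square dividing $c$. A class modulo $c$ has at most $N^{o(1)}c_0$ square roots. Given $c$ and $s$, there are thus at most $N^{o(1)}Pc_0$ values of $u'$. Given also $u'$ and $j$, there are $O(1)$ values of $u$ and $j'$. Summing over $j$, $s$ and $c$, we find
$$\int_0^1 \nu_3^*(x+iy)\,dx \leq N^{o(1)}P^3 \sum_{N \mid c,\ c \ll 1/y} \frac{c_0}{c} \leq P^3N^{-1+o(1)}.$$
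By (\ref{eq:berg}) and (\ref{eq:sample}), the average in the lemma is $O(P^{-1} + PN^{-1/2+o(1)})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonvan}]
All sums over $a$ below run over units modulo $Q$. Suppose that $L(f,\chi,1)=0$, and let $P$ be a power of $p$ with $2p \leq P \leq Q/(2pN)$. The Hecke field of $f$ has degree at most $N$. The conjugates of $\chi$ over this field therefore include $\chi\psi$ for every character $\psi$ of $(\Z/P)^\times/\Delta$. By Shimura's theorem, (\ref{eq:birch}) and Fourier inversion in $\psi$,
\begin{equation} \label{eq:coset}
\sum_{a \in b\Delta \bmod P} \bar\chi(a)\Lambda_f(a/Q) = 0 \qquad \text{for every unit } b.
\end{equation}
We will also use Deligne's bound for $a_m = a_m(f)$ and the functional equation
\begin{equation} \label{eq:fe}
f\Bigl(\frac aQ+iy\Bigr) = \frac{\pm1}{NQ^2y^2}\, f\Bigl(\frac{a'}{Q}+\frac{i}{NQ^2y}\Bigr), \qquad Naa' \equiv -1 \pmod Q,
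\end{equation}
in which the sign depends only on $f$. Note that an integer $m>1$ which lies in $\Delta$ modulo $P$ satisfies $m > P^{1/w}$.

\smallskip
\emph{The case $Q > N^{3w+11}$.} Take $P$ as large as possible. Let $U \subset (\Z/Q)^\times$ be the subgroup of elements lying in $\Delta$ modulo $P$, so that $\#U \ll N$. Multiply (\ref{eq:coset}) by $\chi(b)e(-b/Q)$ and sum over $b$ to obtain
\begin{equation} \label{eq:W}
\sum_{u \in U} \chi(u)W(u) = 0, \qquad W(u) = \sum_a e(-au/Q)\Lambda_f(a/Q).
\end{equation}
Split the integral defining $\Lambda_f$ at $y = Q^{-3/2}$, and apply (\ref{eq:fe}) to the lower part. This gives
$$W(u) = \sum_{m \geq 1} \frac{a_m}{m}\Bigl( c_Q(m-u)\,e^{-2\pi m/Q^{3/2}} \pm \mathrm{Kl}(u,mN^{-1};Q)\,e^{-2\pi m/(N\sqrt Q)} \Bigr).$$
Here $c_Q$ is the Ramanujan sum, which is supported on multiples of $Q/p$, and $\mathrm{Kl}$ is the Kloosterman sum, which is $O(Q^{1/2}\log Q)$.

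Since $\chi$ is primitive, the Ramanujan terms with $m=1$ contribute $Qe^{-2\pi/Q^{3/2}}$ to (\ref{eq:W}). For each $u$, all other terms contribute $O\bigl(Q(P^{-1/(3w)} + NQ^{-1/5})\bigr)$. As $P \gg Q/N$, their total over $u \in U$ is $o(Q)$. This is a contradiction, so $\kappa(N,n)=0$ in this range.

\smallskip
\emph{The case $N^{4/3} < Q \leq N^{3w+11}$.} Take $P \asymp N^{1/4}$, so that $P^2$ divides $Q$. There is a unit $b_\chi$ modulo $P$ with $\chi(1+jQ/P) = e(b_\chi j/P)$ for all $j$. If $a \equiv b_\chi\eta^{-1} \pmod P$, then $\bar\chi(a+jQ/P) = \bar\chi(a)e(-\eta j/P)$. Averaging over the shifts $a \mapsto a+jQ/P$, we find that
$$\tau(\bar\chi) = \sum_{a \equiv b_\chi \bmod P} \bar\chi(a)e(a/Q).$$
For $\eta \in \Delta$, define $R_{f,\eta}(a)$ by
$$2\pi\int_0^\infty f_\eta(a/Q+iy)\,dy = \delta_{\eta,1}\,e(a/Q) + R_{f,\eta}(a).$$
The same averaging turns (\ref{eq:coset}), with $b=b_\chi$, into
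$$\tau(\bar\chi) + \sum_{\eta \in \Delta}\ \sum_{a \equiv b_\chi\eta^{-1} \bmod P} \bar\chi(a)R_{f,\eta}(a) = 0.$$
Since $|\tau(\bar\chi)|^2=Q$, the vanishing of $L(f,\chi,1)$ thus implies that
$$Q \leq w \sum_{\eta \in \Delta}\ \sum_{b \bmod P} \Bigl| \sum_{a \equiv b \bmod P} \bar\chi(a)R_{f,\eta}(a) \Bigr|^2.$$

Sum this over the $\varphi(p^n)\kappa(N,n)$ pairs $(f,\chi)$ with $L(f,\chi,1)=0$. On the right, extend the sum to all $f$ and all characters modulo $Q$, and use orthogonality. We have $\dia{f,f} \ll N L(\mathrm{Sym}^2 f,1) \leq N^{1+o(1)}$, with the $L$-function in its analytic normalization. Hence
\begin{equation} \label{eq:kappa}
\kappa(N,n) \leq N^{1+o(1)} \max_{\eta \in \Delta} \|R_{f,\eta}(a)\|^2, \qquad \|\Phi\|^2 := \frac1Q \sum_a\sum_f \frac{|\Phi(f,a)|^2}{\dia{f,f}}.
\end{equation}
Note that $\|1\| \ll 1$, because $|a_1(g)|^2 \ll \dia{g,g}$ for every cusp form $g$.

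The map $a \mapsto a'$ sends $a+jQ/P$ to $a' + (Na^2)^{-1}jQ/P$. Set $y_0 = 1/(Q\sqrt N)$ and $\eta' = \eta Na^2$. Then (\ref{eq:fe}) gives
$$\delta_{\eta,1}\,e(a/Q) + R_{f,\eta}(a) = 2\pi\int_{y_0}^\infty f_\eta(a/Q+iy)\,dy \pm 2\pi\int_{y_0}^\infty f_{\eta'}(a'/Q+iy)\,dy.$$
By Lemma~\ref{lemma:bergman} and Minkowski's inequality, the parts of these integrals with $y \leq 1/P$ have norm at most $N^{-1/8+o(1)}$.

On $y \geq 1/P$ we integrate termwise and use $a_m/m \ll m^{-1/3}$. The first integral gives $\delta_{\eta,1}\,e(a/Q) + O(P^{-1/(3w)})$. The second gives $O(m_0^{-1/3})$, where $m_0$ is the least positive residue of $\eta'$. Each value of $m_0$ arises from $O(Q/P)$ values of $a$, so this term has norm $O(P^{-1/3})$. Altogether $\|R_{f,\eta}(a)\| \ll N^{-1/(12w)}$, and the proposition follows from (\ref{eq:kappa}).
\end{proof}

\subsection{High layers}

\begin{theorem} \label{thm:high}
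Fix $d$, and let $N$ be sufficiently large in terms of $p$ and $d$. Let $D$ be an effective divisor on $X_0(N)$ over $\Qinf$ of degree at most $d$. If $D$ is cuspidal at $p$, then its level $n$ satisfies $p^n \leq N^{4/3}$.
\end{theorem}

\begin{proof}
Suppose that $p^n > N^{4/3}$. By Proposition~\ref{prop:rel}, $\Mbar$ is killed by some $v = \sum_{r \leq I} c_rT_r$ with $c_I \neq 0$ and $I \leq 2d$. By Proposition~\ref{prop:nonvan}, the rank of $v$ on $S(\F_p)$ is then $o(N)$.

On the other hand, Ogg's count of supersingular points gives $\#X_0(N)(\F_{p^2}) \geq (p-1)(N+1)/12$; see \cite[Lemma 3.20]{BGGP}. Every non-constant function on $X_0(N)_{\F_p}$ therefore has degree greater than $cN$, for some $c=c(p)>0$. By Riemann--Roch, for each $m \leq cN$ there is a form in $S(\F_p)$ with leading term $q^m$. If $g$ has leading term $q^{kI}$, then $vg$ has leading term $c_Iq^k$. Thus the rank of $v$ is at least $\lfloor cN/(2d) \rfloor$, a contradiction.
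\end{proof}

\section{Isogenies} \label{sec:isog}

For a prime $\ell \neq p$, set $\nu(\ell) = \ord_p(\ell^w-1)$. This measures how far $\ell$ splits in $\Qinf$.

\subsection{Class numbers}

Let $h_n$ denote the class number of $K_n$.

\begin{lemma} \label{lemma:class}
For almost all primes $N$, we have $\gcd(N-1,h_n) \leq N^{1/40}$ for every $n$ with $p^n \leq N^2$.
\end{lemma}

\begin{proof}
We count the exceptions $N \in (x,2x]$. Let $\mathcal{L}$ be the set of primes $\ell \neq p$ which divide $h_n$ for some $n$ with $p^n \leq 4x^2$. Let $A \asymp \log^4 x$ be a power of $p$, and set $B = \log^{10}x$.

Suppose that $\ell \in \mathcal{L}$ divides $h_n$ but not $h_{n-1}$. We use the familiar bound for the $\ell$-rank (compare \cite[Theorem 10.8]{Washbook}). The norm to $K_{n-1}$ kills the $\ell$-torsion of the class group of $K_n$. A generator of $\Gal(K_n/K)$ thus acts on this torsion with eigenvalues of order $[K_n:K]$. Hence $\ell^f$ divides $h_n$, where $f \geq [K_n:K]/p^{\nu(\ell)}$ is the order of $\ell$ modulo $[K_n:K]$.

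Since $\log h_n \ll \log|\mathrm{disc}\, K_n| \ll np^n$, there are $O(nA)$ such primes $\ell$ with $p^{\nu(\ell)} \leq A$. So $\mathcal{L}$ contains $O(A\log^2x)$ primes with $p^{\nu(\ell)} \leq A$. Its other elements lie in $O(1)$ classes modulo $A$. Therefore
$$\sum_{\ell \in \mathcal{L},\ B < \ell \leq 2x} \frac1\ell \ll \frac{A\log^2x}{B} + \frac{\log x}{A} \ll \frac{1}{\log^3x}.$$
Only $O(x/\log^3x)$ integers up to $2x$ are divisible by one of these primes.

For the remaining $N$, the integer $\gcd(N-1,h_n)$ has no prime factor larger than $B$. By Rankin's trick, the number of integers up to $2x$ with such a divisor exceeding $x^{1/40}$ is at most
$$2x \cdot x^{-1/800}\prod_{\ell \leq B}\bigl(1-\ell^{-19/20}\bigr)^{-1} = x^{1-1/800+o(1)}.$$
Both counts are $o(x/\log x)$.
\end{proof}

\subsection{Isogeny characters}

Let $F$ be a number field in which $N$ is unramified. Let $E/F$ be an elliptic curve with a rational subgroup $C$ of order $N$, and let $\lambda : G_F \to \F_N^\times$ give the action on $C$. Write $\omega$ for the mod $N$ cyclotomic character, and fix a place $\n_0$ of $\Qbar$ above $N$. We recall three standard facts; see \cite{Momose,David,BD}.
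\begin{itemize}
\item[(i)] The character $\lambda^{12}$ is unramified outside $N$. On inertia at a prime $\n \mid N$ it equals $\omega^{a_\n}$ with $a_\n \in \{0,4,6,8,12\}$. If $E$ is semistable at $\n$, then $a_\n \in \{0,12\}$. If $a_\n=6$, then $N \equiv 3 \pmod 4$.
\item[(ii)] For $\alpha \in F^\times$ prime to $N$, we have $\lambda^{12}((\alpha)) \equiv \prod_\tau \tau(\alpha)^{a_\tau} \pmod{\n_0}$. Here $\tau$ runs over the embeddings $F \to \Qbar$, and $a_\tau = a_\n$ for $\n = \tau^{-1}\n_0$.
\item[(iii)] For a prime $\p \nmid N$, we have $\lambda^{12}(\p) \equiv \beta_\p^{12} \pmod{\n_0}$ with $\beta_\p$ as follows. If $(E,C)$ reduces to the cusp $\infty$ (resp.\ $0$), then $\beta_\p = \Nm\p$ (resp.\ $1$). Otherwise $E$ acquires good reduction over a totally ramified extension, and $\beta_\p$ is an eigenvalue of Frobenius on this reduction whose class modulo $\n_0$ lies in $\F_N$.
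\end{itemize}

The next result is Momose's argument, arranged so as to use only the primes above $p$ and to be independent of the layer.

\begin{proposition} \label{prop:types}
Fix $V$, and let $N$ be sufficiently large in terms of $K$, $p$ and $V$, with $\nu(N) \leq V$. Then for every $n$, each pair $(E,C)$ over $K_n$ satisfies one of the following:
\begin{itemize}
\item[(a)] all $a_\n$ equal $12$, and $(E,C)$ reduces to $\infty$ at every prime above $p$;
\item[(b)] all $a_\n$ equal $0$, and $(E,C)$ reduces to $0$ at every prime above $p$;
\item[(c)] $E$ has potentially good reduction at every prime above $p$.
\end{itemize}
If $K$ has no CM subfield, then in case (c) all $a_\n$ equal $6$ and the reduction above $p$ is potentially supersingular.
\end{proposition}

\begin{proof}
There is an $m$, depending only on $K$, $p$ and $V$, such that in $\Kinf/K_m$ the primes above $p$ are totally ramified and the primes above $N$ are inert. We may assume that $n \geq m$. Then the $a_\tau$ are indexed by the embeddings of $K_m$, and the $\beta_\p$ with $\p \mid p$ are indexed by the primes of $K_m$ above $p$. The residue fields of these primes do not grow in $\Kinf/K_m$. Hence the data $(a_\tau)$ and $(\beta_\p)$ range over a finite set which is independent of $N$, $n$ and $E$.

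Apply (ii) over $K_n$ to a $p$-unit $\alpha$ of $K_m$. We find that $\prod_\tau \tau(\alpha)^{a_\tau}$ and $\prod_\p \beta_\p^{12\ord_\p\alpha}$, with both products taken for $K_m$, have the same $[K_n:K_m]$-th power in $\F_N^\times$. The $p$-part of $\F_N^\times$ is killed by $s = p^V$. Thus
\begin{equation} \label{eq:units}
\prod_\tau \tau(\alpha)^{sa_\tau} \equiv \prod_{\p \mid p} \beta_\p^{12s\ord_\p\alpha} \pmod{\n_0}.
\end{equation}
As $\alpha$ runs over a finite set of generators of the $p$-units, the difference of the two sides lies in a fixed finite set. For large $N$, the congruence (\ref{eq:units}) is therefore an equality for every $p$-unit $\alpha$.

Taking $\alpha$ to be a unit shows that $(a_\tau)$ is the infinity type of an algebraic Hecke character of $K_m$. In particular $a_\tau + a_{\bar\tau}$ is a constant $W$. Taking $\alpha$ to generate a power of $\p$ then gives $|\beta_\p|^{24} = (\Nm\p)^W$ for every $\p \mid p$. By (iii), $W$ is $24$, $0$ or $12$. These are the cases (a), (b) and (c).

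If $K$ has no CM subfield, then neither does $K_m$. Indeed, the compositum $\Q^{\mathrm{cm}}$ of all CM fields is Galois over $\Q$ and contains $\Q_m$, so $K_m \cap \Q^{\mathrm{cm}} = (K \cap \Q^{\mathrm{cm}})\Q_m$. For such a field every infinity type is constant \cite[Chapter II, Section 3]{Serrebook}. In case (c) we thus have $a_\tau=6$ for all $\tau$. The equality (\ref{eq:units}) then shows that $\beta_\p^2/\Nm\p$ is a root of unity, which means that the reduction is supersingular.
\end{proof}

\subsection{The isogeny theorem}

We now exclude the cases (a) and (b). This requires no hypothesis on $K$.

\begin{theorem} \label{thm:good}
Let $K$ be any number field. For almost all primes $N$, every elliptic curve over $\Kinf$ with a $\Kinf$-rational isogeny of degree $N$ has potentially good reduction at all primes above $p$.
\end{theorem}

\begin{proof}
The density of the primes with $\nu(N)>V$ tends to zero as $V \to \infty$. It therefore suffices to fix $V$ and to treat all large $N$ which satisfy $\nu(N) \leq V$ and the conclusion of Lemma~\ref{lemma:class}.

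Suppose that $x \in X_0(N)(\Kinf)$ comes from a pair in case (a) or (b). After applying the Atkin--Lehner involution if necessary, $x$ reduces to $\infty$ at every prime above $p$. The sum of the conjugates of $x$ over $\Qinf$ is a divisor of degree at most $[K:\Q]$ which is cuspidal at $p$. By Theorem~\ref{thm:high}, its level $n_0$ satisfies $p^{n_0} \leq N^{4/3}$. So $x$ has at most $[K:\Q]$ conjugates over $K_{n_0}$, and hence $x \in X_0(N)(K_n)$ for some $n$ with $p^n \ll N^{4/3}$.

The point $x$ is represented by a pair $(E,C)$ over $K_n$ \cite[VI.3.2]{DR}. By its reduction above $p$, this pair is in case (a). The character $(\lambda\omega^{-1})^{12}$ is thus unramified at every place of $K_n$, so its order divides $\gcd(N-1,h_n)$. By Lemma~\ref{lemma:class}, $C$ becomes isomorphic to $\mu_N$ over an extension of $K_n$ of degree at most $12N^{1/40}$.

Over this extension, $x$ lifts to a non-cuspidal point of $X_1(N)$. The sum of the conjugates of this point over $\Q_n$ is a divisor of degree at most $12[K:\Q]N^{1/40}$ and level at most $n$. It is cuspidal at $p$, since its points lie above points of $X_0(N)$ which reduce to $\infty$. For large $N$ this contradicts Theorem~\ref{thm:low}.
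\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
As before, we may fix $V$ and assume that $N$ is large with $\nu(N) \leq V$. By Theorem~\ref{thm:good}, we may assume that we are in case (c) of Proposition~\ref{prop:types}. This gives (3). It also gives $a_\n=6$ for all $\n$, so (1) and (2) follow from (i).

For (4), let $\p$ have odd residue degree $f$ and let $t \in \Z$ be the trace of $\beta_\p$. Since $\beta_\p^2/p^f$ is a root of unity, $t^2/p^f$ is an integer between $0$ and $4$. As $f$ is odd, either $t=0$, or $p \leq 3$ and $t^2 = p^{f+1}$. Hence $\Q(\beta_\p)$ is $\Q(\sqrt{-p})$ or $\Q(i)$. By (iii), $N$ splits in this field, and (1) excludes $\Q(i)$.
\end{proof}

\section{Additional Results}

\subsection{Semistable curves over $\Qinf$}

We call an elliptic curve over $\Qinf$ semistable if it has a semistable model over some $\Q_n$.

\begin{proof}[Proof of Theorem \ref{mt2}]
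We may assume that $N$ is large, that $\nu(N) \leq V$ for a fixed $V$, and that Theorem~\ref{mt1} holds for $N$. Choose $n$ so large that $E$ is semistable over $\Q_n$ and that $G_{\Q_n}$ and $G_{\Qinf}$ have the same image $G$ in $\GL_2(\F_N)$. Then $G$ is irreducible and has surjective determinant.

Suppose that $G \neq \GL_2(\F_N)$. We first argue as in \cite[Section 5.4]{Serre}. The order of $G$ is prime to $N$, so $E[N]$ is unramified at the finite primes not above $N$. Inertia above $N$ acts through $1 \oplus \omega$ or through the two fundamental characters of level two. It follows that $G$ normalizes a Cartan subgroup which contains these inertia groups. Since $G$ is irreducible and contains a complex conjugation, it is not contained in this Cartan subgroup. We obtain a quadratic extension $F/\Q_n$ which is unramified at all finite primes. If $p=2$ this is impossible, as $\Q_n$ has odd narrow class number by Weber's theorem.

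Let $p$ be odd. By Washington's theorem \cite{Washington}, the $2$-part of the class number of $\Q_n(i)$ is bounded in $n$. Hence so is the number of quadratic extensions of $\Q_n$ unramified at the finite primes. Enlarging $n$, we may thus assume that $F = K_n$, where $K$ is one of finitely many such extensions of a fixed layer $\Q_{n_0}$. The field $K$ has no CM subfield. Otherwise it would be totally imaginary, with discriminant $-(\mathrm{disc}\,\Q_{n_0})^2 \equiv 3 \pmod 4$, contrary to Stickelberger's theorem.

Over $F$ we have $E[N] \otimes \F_{N^2} = \phi \oplus \phi'$, where $\phi$ and $\phi'$ are conjugate under $\Gal(F/\Q_n)$ and $\phi\phi' = \omega$. By class field theory there are $a_\tau \in \{0,1\}$ such that $\phi((\alpha)) \equiv \prod_\tau \tau(\alpha)^{a_\tau} \pmod{\n_0}$ for totally positive $\alpha$ prime to $N$. On the embeddings belonging to a prime $\n$, the $a_\tau$ are all $0$ if $\phi$ is unramified at $\n$, and all $1$ if $\phi = \omega$ on inertia. In the remaining case the residue field of $\n$ contains $\F_{N^2}$, and $a_\tau$ takes both values according to the induced embedding of $\F_{N^2}$.

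Choose $m$ as in the proof of Proposition~\ref{prop:types}, and assume that $n \geq m$. As $p$ is odd, $a_\tau$ depends only on the restriction of $\tau$ to $K_m$. Moreover $p^V$ kills the $p$-part of $\F_{N^2}^\times$. The argument with units in that proof therefore shows that $a_\tau$ is constant. So $\phi$ is trivial on every inertia group above $N$, or equals $\omega$ on every one. The same alternative then holds for its conjugate $\phi'$, which contradicts $\phi\phi' = \omega$.
\end{proof}

\subsection{The remaining cases} \label{sec:limits}

The isogenies left open by Theorem~\ref{mt1} have all $a_\n$ equal to $6$, as in Momose's second type. They do occur: over $\Q$ there are examples with complex multiplication for $N = 19$, $43$, $67$ and $163$. Over a general fixed number field, the known bounds for their degrees assume the generalized Riemann hypothesis \cite{LV,BD}. Those bounds come from primes of small norm, which $\Kinf$ lacks. Our method does not apply either, since these points do not reduce to a cusp above $p$.

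The exceptional set of density zero enters in exactly two places. Proposition~\ref{prop:types} needs $N$ to be large compared with the number of primes above it in $\Qinf$, and Lemma~\ref{lemma:class} needs $N-1$ to have no large factor in common with the $h_n$. Theorems~\ref{thm:low} and~\ref{thm:high} hold for all large $N$.

\begin{thebibliography}{99}

\bibitem{BGGP} M.~Baker, E.~Gonz\'alez-Jim\'enez, J.~Gonz\'alez and B.~Poonen, \emph{Finiteness results for modular curves of genus at least 2}, Amer. J. Math. 127 (2005).

\bibitem{BD} B.~Banwait and M.~Derickx, \emph{Explicit isogenies of prime degree over number fields}, arXiv:2203.06009.

\bibitem{BG} L.~Borisov and P.~Gunnells, \emph{Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. 539 (2001).

\bibitem{Coleman} R.~Coleman, \emph{Torsion points on curves and $p$-adic abelian integrals}, Ann. of Math. 121 (1985).

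\bibitem{David} A.~David, \emph{Caract\`ere d'isog\'enie et crit\`eres d'irr\'eductibilit\'e}, arXiv:1103.3892.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.

\bibitem{DI} F.~Diamond and J.~Im, \emph{Modular forms and modular curves}, CMS Conf. Proc. 17, 1995.

\bibitem{Kamienny} S.~Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992).

\bibitem{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem{Kraus} A.~Kraus, \emph{Courbes elliptiques semi-stables sur les corps de nombres}, Int. J. Number Theory 3 (2007).

\bibitem{LV} E.~Larson and D.~Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu 13 (2014).

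\bibitem{Mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).

\bibitem{Merel} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).

\bibitem{Momose} F.~Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. 97 (1995).

\bibitem{Parent} P.~Parent, \emph{Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres}, J. Reine Angew. Math. 506 (1999).

\bibitem{PT} V.~Pa\c{s}ol and G.~\c{T}urca\c{s}, \emph{Central nonvanishing of Dirichlet twists and stabilization in cyclotomic towers}, arXiv:2612.41574.

\bibitem{PW} R.~Pollack and T.~Weston, \emph{Kida's formula and congruences}, Doc. Math., Extra Volume Coates (2006).

\bibitem{Rohrlich} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).

\bibitem{Serrebook} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

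\bibitem{Serre} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem{Shimura} G.~Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977).

\bibitem{SV} S.~Siksek and R.~Visser, \emph{Curves with few bad primes over cyclotomic $\Z_\ell$-extensions}, arXiv:2302.02514.

\bibitem{Sinnott} W.~Sinnott, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Compositio Math. 53 (1984).

\bibitem{Washington} L.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Zp$-extension}, Invent. Math. 49 (1978).

\bibitem{Washbook} L.~Washington, \emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
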